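\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Mct}{\mathcal{M}^{\mathrm{ct}}}
\newcommand{\Mgnb}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\ud}{\underline{d}}
\newcommand{\um}{\underline{m}}
\newcommand{\sump}{\sideset{}{'}\sum}

\title{The classes of all divisors in $\Mgnb$ from abelian differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

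\begin{document}

\begin{abstract}
We give a closed formula for the class of the divisor in $\Mgnb$ obtained from an arbitrary stratum of holomorphic or meromorphic differentials by forgetting zeros and poles. For every even signature we also compute the odd and even spin components. The formulas extend to all strata of $k$-differentials that contain a pole or an order not divisible by $k$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stratum $\HH(\kappa)$ parameterises differentials on smooth complex curves of genus $g\geq2$ with zeros and poles of orders $\kappa$. Marking $n$ of these points and leaving a suitable number of them unmarked produces an effective divisor in $\Mgnb$. Mullane~\cite{Mul} computed the classes of several families of such divisors. In these families every pole is marked, and the unmarked zeros are either all double or all simple with at most one exception. In this paper we compute the class for every signature.

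Write $\kappa=(\ud;\um)=(d_1,\dots,d_n;m_1,\dots,m_r)$, where $n\geq0$, the entries are integers with sum $2g-2$, and $m_j\neq0$. Set $\varepsilon=1$ if $\kappa$ is \emph{holomorphic}, that is, has no negative entry, and $\varepsilon=0$ if $\kappa$ is \emph{meromorphic}. Let
\[
\PPP(\kappa)=\Big\{[C,p_1,\dots,p_n,q_1,\dots,q_r]\in\M_{g,n+r}\ \Big|\ \sum d_ap_a+\sum m_jq_j\sim K_C\Big\}.
\]
For $r=g-1-\varepsilon$ we obtain the divisor
\[
\DD(\kappa)=\varphi_*[\overline{\PPP}(\kappa)],
\]
where $\varphi:\Mb_{g,n+r}\to\Mgnb$ forgets the \emph{unmarked} points $q_j$. The divisor $D^n_\kappa$ of~\cite{Mul} is $\DD(\kappa)$ divided by the number of permutations fixing $\um$.

Let $R=\{1,\dots,r\}$ and $\nu_j=m_j-1$. We write $d_S$, $m_J$, $\nu_J$ for sums over subsets, and $x_+=\max(x,0)$. For $J\subseteq R$ put $P_J(t)=\prod_{j\in J}m_j(m_j-t)$ and
\[
N_0(J)=|J|!\,P_J(0),\qquad U(J)=|J|!\,P_J(1),\qquad
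N_b(J)=\frac{(|J|+b)!}{(b-1)!}\int_0^1t^{b-1}P_J(t)\,dt\quad(b\geq1).
\]
The $N_b$ are de Jonqui\`eres numbers. From them we form
\begin{align*}
A_0&=N_\varepsilon(R),& A_1&=\sum_j\nu_jm_j^2N_\varepsilon(R\setminus j),\\
A_2&=\sum_j\nu_j^2m_j^2N_\varepsilon(R\setminus j),&
A_{11}&=2\sum_{j<l}\nu_j\nu_lm_j^2m_l^2N_\varepsilon(R\setminus\{j,l\}).
\end{align*}
Each boundary class $\delta_{i:S}=\delta_{g-i:S^c}$ has two labels. Choose one of them arbitrarily, and let $\sum'$ denote the sum over the chosen labels. Define
\begin{align*}
Q={}&\Big(-A_0+4A_1+\frac32A_2-\frac52A_{11}\Big)\lambda
+\frac12\sum_{a=1}^nd_a\big((d_a+1)A_0-A_1\big)\psi_a\\
&-\frac{4A_1+2A_2-3A_{11}}{12}\,\delta_0-\sump q_{i:S}\,\delta_{i:S},
\end{align*}
where, with $x=i-d_S$,
\[
q_{i:S}=\frac12\Big(x(x-1)A_0-\big((2i-1)x-i\big)A_1+iA_2+i(i-2)A_{11}\Big).
\]

\begin{thm}[Holomorphic signatures]\label{thm:hol}
For every holomorphic $\kappa$,
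\[
\DD(\kappa)=Q-\sump h_{i:S}\,\delta_{i:S},
\]
where, with $w(J)=i-d_S-\nu_J$,
\[
h_{i:S}=\sum_{|J|=i-1}w(J)_+N_1(J)N_1(J^c)+\sum_{|J|=i-2}w(J)N_2(J)U(J^c)-\sum_{|J|=i-3}N_3(J)U(J^c).
\]
\end{thm}

A \emph{collision} of a meromorphic signature is a pair of entries $\kappa_s,\kappa_t$, not both marked, such that replacing them by their sum gives a holomorphic signature $\kappa^{st}$. The new entry inherits the marking if there is one. If it is unmarked and equal to zero, then $\DD(\kappa^{st})=0$. Collisions occur only when $\kappa$ has exactly one pole.

\begin{thm}[Meromorphic signatures]\label{thm:mer}
For every meromorphic $\kappa$,
\[
\DD(\kappa)=Q-\sump(\rho_{i:S}+\rho_{g-i:S^c})\,\delta_{i:S}-\sum_{\text{collisions}}(\kappa_s+\kappa_t+1)\,\DD(\kappa^{st}).
\]
Here $\rho_{i:S}=0$ if $S$ contains a pole, and otherwise
\[
\rho_{i:S}=\sum_J(2i-1-d_S-m_J)_+\,N_1(J)N_0(J^c),
\]
summed over the subsets $J\subseteq R$ of size $i-1$ that contain no pole.
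\end{thm}

When all entries of $\kappa$ are even, the spin structure gives a decomposition $\DD=\DD^{\mathrm{even}}+\DD^{\mathrm{odd}}$. It remains to compute $\DD^{\mathrm{sp}}=\DD^{\mathrm{even}}-\DD^{\mathrm{odd}}$.

\begin{thm}[Spin components]\label{thm:spin}
For every meromorphic $\kappa$ with even entries,
\[
\DD^{\mathrm{sp}}(\kappa)=\frac1{2^g}\Big(Q+\frac{A_0}4\delta_0+\sump(2^i\rho_{i:S}+2^{g-i}\rho_{g-i:S^c})\,\delta_{i:S}\Big)
-\sum_{\text{collisions}}(\kappa_s+\kappa_t+1)\,\DD^{\mathrm{sp}}(\kappa^{st}).
\]
\end{thm}

There are only two kinds of even holomorphic signature. Their components are known and are recalled in Section~\ref{sec:spin}.

The method also applies to the strata $\PPP^k(\kappa)$ defined by $\sum d_ap_a+\sum m_jq_j\sim kK_C$. Call an entry of $\kappa$ \emph{polar} if it is negative or not divisible by $k$.

\begin{thm}[$k$-differentials]\label{thm:k}
Let $k\geq1$ and $r=g-1$, and suppose that $\kappa$ has a polar entry. Theorem~\ref{thm:mer}, and for odd $k$ also Theorem~\ref{thm:spin}, hold for $\DD(\kappa)=\varphi_*[\overline{\PPP}{}^k(\kappa)]$ after the following changes.
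\begin{enumerate}
\item Take $\nu_j=m_j-2k+1$, and add $\frac{k-1}6(kA_0+A_1)(12\lambda-\delta_0)$ to $Q$.
\item In $\rho_{i:S}$ read ``polar entry'' for ``pole'', use the factor $(2i-1-(d_S+m_J)/k)_+$, and compute $N_1(J)$ from the numbers $m_j/k$.
\item A collision is a pair, not both marked, whose merging leaves no polar entry. Its weight is $(\kappa_s+\kappa_t)/k+1$, and $\kappa^{st}$ is the merged signature divided by $k$.
\end{enumerate}
\end{thm}

For $n=0$ and holomorphic $\kappa$, Mullane~\cite{MulDiv} obtained the class in a different form, and suggested from low genus computations that the slopes lie asymptotically between $8$ and $9$. Theorem~\ref{thm:hol} proves this for the ratio of the coefficients of $\lambda$ and $\delta_0$.

\begin{cor}\label{cor:slope}
Let $n=0$, let $\kappa$ be holomorphic, and write $\DD(\kappa)=a\lambda-\sum b_i\delta_i$. Then $s=\frac1g\sum(m_j-1)^2$ is at least $1$, and uniformly in $\kappa$ we have
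\[
\frac a{b_0}=9-\frac3{1+2s}+O\Big(\frac1g\Big).
\]
\end{cor}

The proofs have three steps. We first push the double ramification cycle forward to $\Mgnb$. On curves of compact type the result is $\prod m_j^2$ times a quadratic form, which two special cases determine. This calculation is a geometric counterpart of the height formulas of de Jong~\cite{dJ} and Wilms~\cite{Wilms}. We then remove the unwanted components, using the multiplicities found by Holmes and Schmitt~\cite{HS}. Finally, a stratum with a single simple pole is empty, which gives linear relations among the holomorphic divisors. This use of the residue theorem comes from the appendix of~\cite{FP}. We solve the relations in closed form.

The first general families of these divisors were computed by Logan~\cite{Logan}, M\"uller~\cite{Muller}, and Grushevsky and Zakharov~\cite{GZ}, with all unmarked zeros simple. Other cases are due to Cukierman~\cite{Cuk}, Teixidor i Bigas~\cite{T2}, and Farkas and Verra~\cite{FVtheta,FVodd}. The closest work is Mullane's~\cite{MulDiv,Mul}, together with~\cite{Mulk} for $k$-differentials. Since~\cite{Mul}, the classes of the strata closures themselves have become computable by recursion, through~\cite{Sau} or~\cite{FP,HS,BHPSS}, and so have their spin components~\cite{Wong,HPS}. For universal formulas over smooth curves see~\cite{Rajan}. The recursions determine $\DD(\kappa)$ one signature at a time. To our knowledge, closed formulas for its coefficients were known for $n\geq1$ only in special families.

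By~\cite{KZ,Boissy}, the connected components of $\HH(\kappa)$ are distinguished by hyperellipticity and parity, and hyperelliptic components push forward to zero for $g\geq4$. So for $g\geq4$ we obtain the class of every component, with one exception. If all zeros are even and the poles are exactly two simple poles, Boissy defines a further parity, and there we compute only the sum over the two parities. We also do not treat $k\geq2$ when $\kappa$ has no polar entry.

\section{Preliminaries}

We work with moduli stacks and rational coefficients.

\subsection{Strata of differentials}\label{sec:strata}
Every component of $\PPP^k(\kappa)$ has codimension $g$ in $\M_{g,n+r}$, except those parameterising $k$th powers of holomorphic differentials, which have codimension $g-1$~\cite{FP,Sch}.

If $k$ is odd and all entries are even, a point of the stratum determines the theta characteristic
\begin{equation}\label{eq:half}
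\sum\frac{d_a}2p_a+\sum\frac{m_j}2q_j-\frac{k-1}2K_C,
\end{equation}
whose parity is locally constant. A curve of genus $g$ has $4^g$ theta characteristics, and the even ones outnumber the odd ones by $2^g$. On a curve of compact type, a limit theta characteristic is a theta characteristic on each component, and the parities add~\cite{Cor}.

\subsection{Degeneration of differentials}
The divisor $\sum d_ap_a+\sum m_jq_j-kK_C$ defines a section $\sigma$ of the universal Jacobian. Twisting at separating nodes extends it to a section of the generalised Jacobian over the curves of pseudocompact type, those in which every node is separating or a self-node. Holmes~\cite{Hol} constructed the double ramification cycle $\DR(\kappa)$ on $\Mb_{g,n+r}$, which restricts to $\sigma^*[0]$ on this open set.

A \emph{simple star graph} $\Gamma$ is a stable graph with a central vertex $v_0$ that carries all the polar entries, such that each edge $e$ joins $v_0$ to another vertex, called outlying. Each edge carries a twist $I(e)$, a positive multiple of $k$.

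\begin{thm}[Holmes and Schmitt~\cite{HS}]\label{thm:HS}
If $\kappa$ has a polar entry, there is an equality of cycles
\[
\DR(\kappa)=\sum_{\Gamma,I}\frac{\prod_eI(e)}{|\mathrm{Aut}\,\Gamma|\,k^{|V(\Gamma)|-1}}\;
\xi_{\Gamma*}\Big[\overline{\PPP}{}^k(\kappa_{v_0},-I-k)\times\prod_{v\neq v_0}\overline{\PPP}(\kappa_v/k,\,I/k-1)\Big].
\]
The sum is over simple star graphs and their twists, $\xi_\Gamma$ is the gluing map, and each factor records the orders at the legs and edges of its vertex. The trivial graph contributes $[\overline{\PPP}{}^k(\kappa)]$.
\end{thm}

Every curve in the support of this cycle carries a twisted $k$-canonical divisor~\cite{FP,Sch}. In particular, each smooth component has a $k$-canonical divisor supported at its special points, with the prescribed orders at the $p_a$ and $q_j$.

\begin{lem}\label{lem:graphs}
Let $g\geq1$, $2g-2+n>0$ and $r\in\{g-1,g\}$. Suppose that a nontrivial graph in Theorem~\ref{thm:HS} has nonzero pushforward under $\varphi$. Then it has one edge, and one of the following holds.
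\begin{enumerate}
\item The central vertex is rational and carries exactly the two entries of a collision. The contribution is $\big((\kappa_s+\kappa_t)/k+1\big)\varphi_*[\overline{\PPP}(\kappa^{st})]$.
\item Neither vertex is contracted by $\varphi$, and $r=g-1$.
\end{enumerate}
\end{lem}

\begin{proof}
An outlying vertex carries a holomorphic differential, so it has positive genus and is not contracted. If $v_0$ is not contracted either, all nodes survive. The image must have codimension $g-r\leq1$, which gives (2).

If $v_0$ is contracted, then it is rational and its whole factor $\Mb_{0,l}$ is contracted. Hence $l=3$. One of the three special points is polar, so there are at most two edges. With two edges the remaining entry would be $I(e_1)+I(e_2)$, which is not polar. So there is one edge, with $I=\kappa_s+\kappa_t+k$, and this is (1).
\end{proof}

\subsection{De Jonqui\`eres' formula and the Picard variety method}
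We have $-P_J'=\sum_{j\in J}m_jP_{J\setminus j}$. Integration by parts therefore gives, for $b\geq0$,
\begin{equation}\label{eq:parts}
\sum_{j\in J}m_jN_{b+1}(J\setminus j)=N_b(J)-\binom{|J|+b}bU(J).
\end{equation}
Note that $U(J)=0$ whenever $J$ contains a simple zero.

\begin{lem}\label{lem:unique}
Fix $g$, $r$ and $n_0$. Let $f(\ud;\um)$ be a rational-valued function of holomorphic signatures with $r$ unmarked and at least $n_0$ marked points. Assume that $f$ is symmetric in $\um$, that $f(\ud,0;\um)=f(\ud;\um)$, and that
\[
\sum_{j=1}^{r+1}m_j\,f(\ud,m_j-1;\ m_1,\dots,\widehat{m_j},\dots,m_{r+1})=0
\]
for every such signature, where $m_{r+1}=1$. Then $f=0$.
\end{lem}

\begin{proof}
Induct on the number of $m_j$ greater than $1$. The terms with $m_j>1$ vanish by induction. Each remaining term equals $f(\ud;\um)$, and there is at least one.
\end{proof}

\begin{lem}\label{lem:deg}
Let $n\geq1$.
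\begin{enumerate}
\item If $g\geq1$, $\kappa$ is holomorphic and $r=g-1$, then $\PPP(\kappa)\to\M_{g,n}$ has degree $N_1(R)$.
\item If $g\geq0$, $r=g$, and $\kappa$ has a negative entry divisible by $k$ and at least one more polar entry, then $\PPP^k(\kappa)\to\M_{g,n}$ has degree $N_0(R)$. If $k$ is odd and all entries are even, the degree of the even part exceeds that of the odd part by $2^{-g}N_0(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Genus zero is trivial. For $r=g\geq1$, the map $C^g\to\Pic(C)$ given by $\sum m_jq_j$ has degree $g!\prod m_j^2=N_0(R)$; see~\cite[\S2.5]{Mul}. This is the degree of $\DR(\kappa)$ over $\Mgnb$.

In (2) there is no collision. Indeed, it would have to contain the given negative entry and one other polar entry, with all remaining entries divisible by $k$. The other entry would then be divisible by $k$, hence negative, and the sum would be polar. So Lemma~\ref{lem:graphs} gives the degree. In the even case, each theta characteristic accounts for at most $g!\prod(m_j/2)^2=4^{-g}N_0(R)$ of the solutions. It therefore accounts for exactly this number, which proves (2).

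For (1), add a marked point of order $-1$ and an unmarked point of order $m_g=1$, and put $\widehat R=\{1,\dots,g\}$. The new stratum is empty by the residue theorem. By Lemma~\ref{lem:graphs}, the degrees of its $g$ collisions, weighted by the $m_j$, add up to $N_0(\widehat R)$. By~\eqref{eq:parts}, so do the numbers $N_1(\widehat R\setminus j)$. Now apply Lemma~\ref{lem:unique} to the difference.
\end{proof}

\subsection{Divisor theory on $\Mgnb$}\label{sec:pic}
The classes $\lambda,\psi_a,\delta_0,\delta_{i:S}$ generate $\Pic(\Mgnb)\otimes\QQ=H^2(\Mgnb,\QQ)$. They are a basis for $g\geq3$, and for $g=2$ the only relation is the pullback of $10\lambda=\delta_0+2\delta_1$~\cite{AC}. The kernel of restriction to the compact type locus $\Mct_{g,n}$ is spanned by $\delta_0$. On this locus we compute in cohomology.

Let $E$ be the test curve obtained by attaching a pencil of plane cubics at the point $x$ of a general pointed curve $(C,p_1,\dots,p_n,x)$ of genus $g-1$. Then
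\[
E\cdot\lambda=1,\qquad E\cdot\delta_0=12,\qquad E\cdot\delta_{1:\emptyset}=-1,
\]
and $E$ has degree zero on the other generators. These curves sweep out a dense subset of $\Delta_{1:\emptyset}$, so $E$ meets every other prime divisor nonnegatively.

\subsection{The universal Jacobian}
Over $\Mct_{g,n}$ the Jacobian $\JJ$ is an abelian scheme, and sections defined over smooth curves extend uniquely. Let $\theta$ be the symmetric theta class, trivialised along the zero section, and put $\theta(y)=y^*\theta$ for a section $y$. We use the standard identities
\begin{equation}\label{eq:hain}
[0]=\frac{\theta^g}{g!},\qquad \theta(y)=-\frac12\pi_*\big(c_1(L)^2\big),
\end{equation}
where $L$ is a line bundle of multidegree zero on the universal curve $\pi$ representing $y$; see~\cite{Hain,GZ,BHPSS}. Thus $\theta(y)$ is a quadratic form in $y$, and it extends to rational combinations of sections.

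Put $u_a=p_a-K/(2g-2)$. The section $\sum d_au_a$ is represented by a twist of $\sum d_ap_a-\tau K$, where $\tau=\sum d_a/(2g-2)$. The twist over $\Delta_{i:S}$ adds $(d_S-(2i-1)\tau)^2\delta_{i:S}$ to $\pi_*c_1(L)^2$. Together with Mumford's formula $\pi_*K^2=12\lambda-\sum'\delta_{i:S}$, this gives
\begin{equation}\label{eq:theta}
2\theta\Big(\sum d_au_a\Big)=-12\tau^2\lambda+\sum d_a(d_a+2\tau)\psi_a-\sump(d_S-2i\tau)\big(d_S-2(i-1)\tau\big)\delta_{i:S}.
\end{equation}

\section{Divisors from meromorphic strata}\label{sec:mer}

In this section $k\geq1$, $r=g-1$ and $\kappa$ has a polar entry. We use the conventions of Theorem~\ref{thm:k}, so $Q$ includes the extra term given there. Our first goal is to show that $\varphi_*\DR(\kappa)=Q$.

\subsection{Curves of compact type}
Put $\beta=\sum'i(g-i)\delta_{i:S}$. This class is pulled back from $\Mct_g$.

\begin{lem}\label{lem:one}
Let $\pi:\Mct_{g,l+1}\to\Mct_{g,l}$ forget the last point, let $u=u_{l+1}$, and let $y$ be a rational combination of $u_1,\dots,u_l$. Write $\theta(y+mu)=\pi^*\theta(y)+mB+m^2\theta(u)$. Then
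\[
\pi_*B=0,\quad \pi_*B^2=-2\theta(y),\quad \pi_*\theta(u)=g,\quad \pi_*(B\,\theta(u))=0,\quad \pi_*\theta(u)^2=\frac{3g\lambda-\beta}{g-1}.
\]
\end{lem}

\begin{proof}
View $\pi$ as the universal curve. Represent $y$ by a rational divisor class $L$ of multidegree zero, normalised by a pullback from the base so that $\pi_*(L\cdot K)=0$. The product of $L$ with any vertical divisor pushes forward to zero. Polarising~\eqref{eq:hain} therefore gives $B=-L$, and the first two formulas follow.

The class $\theta(u)$ is pulled back from $\Mct_{g,1}$, where~\eqref{eq:theta} reads
\[
2(g-1)^2\theta(u)=g(g-1)\psi-3\lambda-\sum_{i=1}^{g-1}i(i-1)\delta_{i:\emptyset}.
\]
So $\theta(u)$ differs from $\frac g{2g-2}K$ by vertical classes. This gives the third and fourth formulas.

Now square the right side and push it forward to $\Mct_g$. The coefficient of $\lambda$ is $12g^2(g-1)^2-12g(g-1)^2=12g(g-1)^3$. With $j=g-i$, the coefficient of $\delta_i$ is
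\[
-g^2(g-1)^2-2g(g-1)\big(i(i-1)(2j-1)+j(j-1)(2i-1)\big)-\big(i(i-1)-j(j-1)\big)^2,
\]
which equals $-4(g-1)^3ij$. Dividing by $4(g-1)^4$ gives the last formula.
\end{proof}

\begin{prop}\label{prop:ct}
On $\Mct_{g,n}$ we have
\begin{equation}\label{eq:ct}
\varphi_*\DR(\kappa)=A_0\bigg(\theta\Big(\sum d_au_a\Big)+\frac{\sum m_j^2}{2(g-1)}\lambda+\frac v2\big((2g+1)\lambda-\beta\big)\bigg),
\end{equation}
where
\[
v=\frac{\sum_{j<l}(m_j-m_l)^2}{(g-1)^2(g-2)}\quad\text{for }g\geq3,\qquad v=\nu_1^2\quad\text{for }g=2.
\]
This class is the restriction of $Q$.
\end{prop}

\begin{proof}
Put $z=\sum d_au_a$ and treat $\ud,\um$ as independent variables in
\[
F(\ud,\um)=\frac1{g!}\varphi_*\Big(\theta\Big(z+\sum m_ju_{n+j}\Big)^g\Big).
\]
This is a homogeneous polynomial of degree $2g$, symmetric in $\um$. By~\eqref{eq:hain}, its value at $\kappa$ is $\varphi_*\DR(\kappa)$. Lemma~\ref{lem:one} gives, for $e\geq1$,
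\begin{equation}\label{eq:lower}
\pi_*\frac{\theta(y+mu)^e}{e!}\equiv m^2(g-e+1)\frac{\theta(y)^{e-1}}{(e-1)!}\pmod{m^3}.
\end{equation}
Hence every $m_j^2$ divides $F$, and $F=(g-1)!\prod m_j^2\cdot G$ for a quadratic form $G(\ud,\um)$.

Apply~\eqref{eq:lower} to the last $g-2$ points and Lemma~\ref{lem:one} to the remaining one. We obtain
\[
G(\ud,m_1,0,\dots,0)=\frac{\pi_*\big(\theta(z+m_1u)^2\big)}{2(g-1)m_1^2}=\theta(z)+m_1^2\,\frac{3g\lambda-\beta}{2(g-1)^2}.
\]
By symmetry, this determines $G$ except for the common coefficient of the products $m_jm_l$.

To find that coefficient, take $\ud=0$ and $\um=(1,\dots,1)$. After a finite \'etale base change choose an even theta characteristic $\eta$. The section $\alpha=\sum q_j-\eta$ equals $\sum u_{n+j}$ up to torsion. As a map to $\JJ$, it has degree $(g-1)!$ onto the symmetric theta divisor defined by $\eta$. This divisor restricts to $\lambda/2$ on the zero section, because theta constants have weight $1/2$. Thus $F=\varphi_*\alpha^*[0]=(g-1)!\,\lambda/2$, that is, $G=\lambda/2$.

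The quadratic form in the large brackets of~\eqref{eq:ct} has the same two specialisations, so it equals $G$. For $g=2$ the value of $v$ is irrelevant here, since $5\lambda=\beta$ on compact type.

It remains to compare with $Q$. Put $a_1=A_1/A_0$, $a_2=A_2/A_0$ and $a_{11}=A_{11}/A_0$. These are the averages of $\nu_j$, of $\nu_j^2$, and of $\nu_j\nu_l$ over $j\neq l$, the last being $0$ for $g=2$. So
\[
2\tau=1-a_1,\qquad (g-1)v=a_2-a_{11},\qquad a_1^2=a_{11}+v.
\]
By~\eqref{eq:theta}, the coefficient of $\psi_a$ in $2G$ is $d_a(d_a+1-a_1)$. With $x=i-d_S$, the coefficient of $-\delta_{i:S}$ is
\[
(x-ia_1)\big(x-1-(i-1)a_1\big)+i(g-i)v=\frac{2q_{i:S}}{A_0}.
\]
The coefficient of $\lambda$ is
\[
-3(1-a_1)^2+\frac{\sum m_j^2}{g-1}+(2g+1)v=(4k^2-4k-2)+(4k+4)a_1+3a_2-5a_{11}.
\]
All of these agree with $2Q/A_0$.
\end{proof}

\subsection{The coefficient of $\delta_0$}

\begin{prop}\label{prop:DR}
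On $\Mgnb$ we have $\varphi_*\DR(\kappa)=Q$, and $E\cdot Q=-A_0$.
\end{prop}

\begin{proof}
Since $q_{1:\emptyset}=(A_2-A_{11})/2$, the definition of $Q$ gives $E\cdot Q=-A_0$. By Proposition~\ref{prop:ct}, it suffices to show that $\DR(\kappa)$ has degree $-A_0$ on $X=E\times_{\Mgnb}\Mb_{g,n+g-1}$.

A point of $X$ in the support of $\DR(\kappa)$ gives a $k$-canonical divisor on the fixed curve $C$ of genus $g-1$. It is supported at $p_1,\dots,p_n,x$ and at the other $t\leq g-1$ special points of $C$. The pointed curve $(C,p_1,\dots,p_n,x)$ is general. By Section~\ref{sec:strata} we have $t\geq g-2$, and in the case of equality no order of this divisor is polar.

Suppose that $t=g-2$. If no $q_j$ lies beyond the node $x$, then the order at $x$ is $-2k$, which is polar. Otherwise exactly one $q_j$ lies beyond $x$, the order at $x$ is $m_j-2k$, and the remaining orders are the other entries of $\kappa$. Then $\kappa$ has no polar entry. Both cases are impossible, so $t=g-1$.

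The support therefore lies in the open subset $E\times C^\circ$ of $X$, where $C^\circ\subset C^{g-1}$ consists of the tuples of distinct points different from $x$ and the $p_a$. All curves in this subset are of pseudocompact type. The generalised Jacobian is the product of that of the cubic with $J(C)$, and $\sigma=(0,\sigma_C)$, where
\[
\sigma_C=\sum d_ap_a+\sum m_jq_j-2kx-kK_C.
\]
The map $\sigma_C:C^{g-1}\to J(C)$ has degree $A_0$, and the argument just given shows that it has no zero outside $C^\circ$. In the cubic factor, the normal bundle of the zero section is dual to the Hodge bundle and has degree $-1$ on $E$. Hence $\sigma^*[0]$ has degree $-A_0$.
\end{proof}

\subsection{Removing the extra components}\label{sec:remove}

\begin{proof}[Proof of Theorem~\ref{thm:mer} and its analogue for $k$-differentials]
Push Theorem~\ref{thm:HS} forward under $\varphi$. The left side becomes $Q$. On the right, the trivial graph gives $\DD(\kappa)$, and the graphs of Lemma~\ref{lem:graphs}(1) give the collision terms.

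Consider a graph as in Lemma~\ref{lem:graphs}(2). Let the outlying vertex have genus $i$ and carry the marked points $S$ and the unmarked points $J$. None of these is polar, and the weight of the graph is
\[
I/k=2i-1-(d_S+m_J)/k>0.
\]
The outlying stratum has codimension $i-1$ and the central stratum has codimension $g-i$. A nonzero pushforward requires $|J|\leq i-1$ and $|J^c|\leq g-i$. Since $|J|+|J^c|=g-1$, both are equalities.

By Lemma~\ref{lem:deg}(1), the outlying stratum has degree $N_1(J)$ over its factor of $\Delta_{i:S}$, computed from the $m_j/k$. The central signature contains $-I-k$ and a polar entry of $\kappa$, so by Lemma~\ref{lem:deg}(2) its degree is $N_0(J^c)$. Summing over $J$ gives $\rho_{i:S}\delta_{i:S}$, and either side of $\Delta_{i:S}$ may be the outlying one. When $n=0$ and $2i=g$ the two labels coincide, but the gluing map has degree two, so the formula holds in this case too.
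\end{proof}

\section{Divisors from holomorphic strata}\label{sec:hol}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
For $g=2$ there are no unmarked points. Then $A_0=1$, the other $A$'s vanish, and $h_{i:S}=(i-d_S)_+$. The statement becomes Logan's formula~\cite{Logan}
\begin{equation}\label{eq:logan}
-\lambda+\sum\binom{d_a+1}2\psi_a-\sump\binom{|d_S-i|+1}2\delta_{i:S}.
\end{equation}

Let $g\geq3$. Fix one of the symbols $\lambda,\delta_0,\psi_a,\delta_{i:S}$ on $\Mb_{g,n_0}$. It names a basis element on $\Mgnb$ for every $n\geq n_0$, and its coefficient is unchanged when a class is pulled back by forgetting the last point. Let $f(\ud;\um)$ be its coefficient in $\DD(\ud;\um)$ minus the value claimed in the theorem. Then $f(\ud,0;\um)=f(\ud;\um)$, and we verify the remaining hypothesis of Lemma~\ref{lem:unique}.

Put $m_{g-1}=1$, $\widehat R=\{1,\dots,g-1\}$ and $\widehat\kappa=(\ud,-1;m_1,\dots,m_{g-1})$. Hats will denote the quantities attached to the meromorphic signature $\widehat\kappa$, and complements are now taken in $\widehat R$. The stratum $\PPP(\widehat\kappa)$ is empty, so Theorem~\ref{thm:mer} gives
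\[
\sum_{j\in\widehat R}m_j\,\DD(\ud,m_j-1;\ m_1,\dots,\widehat{m_j},\dots,m_{g-1})
=\widehat Q-\sum_{i,\ S\subseteq\{1,\dots,n\}}\widehat\rho_{i:S}\,\delta_{i:S}.
\]
For an expression $\Phi$ in $g-2$ unmarked orders, write $T\Phi=\sum_jm_j\Phi(\widehat R\setminus j)$, keeping $i$ and $d_S$ fixed. The coefficients of $Q$ are linear in the $A$'s. So it suffices to prove
\begin{equation}\label{eq:goal}
TA_0=\widehat A_0,\quad TA_1=\widehat A_1,\quad TA_2=\widehat A_2,\quad TA_{11}=\widehat A_{11},\quad Th_{i:S}=\widehat\rho_{i:S}.
\end{equation}
The first four follow from~\eqref{eq:parts} with $b=0$, since each error term contains the factor $\prod_{j\in\widehat R}\nu_j=0$. For the same reason, $U(J)U(J^c)=0$ for all $J$.

Write $h_{i:S}=h_1+h_2-h_3$ for the three sums in the theorem. Equation~\eqref{eq:parts} with $b=0$ and $b=2$ gives
\begin{align*}
Th_1&=\sum_{|J|=i-1}w(J)_+N_1(J)\big(N_0(J^c)-U(J^c)\big),\\
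Th_3&=\sum_{|J|=i-2}N_2(J)U(J^c).
\end{align*}
For $h_2$ we use $w(J\setminus j)=w(J)+\nu_j$, equation~\eqref{eq:parts} with $b=1$, and the identity $\sum_{j\in L}m_j\nu_jU(L\setminus j)=U(L)$ for $L\neq\emptyset$. We get
\begin{align*}
Th_2&=\sum_{|J|=i-1}U(J^c)\sum_{j\in J}m_j\big(w(J)+\nu_j\big)N_2(J\setminus j)\\
&=\sum_{|J|=i-1}w(J)N_1(J)U(J^c)+\sum_{|J|=i-2}N_2(J)U(J^c).
\end{align*}
For $|J|=i-1$ we have $w(J)=2i-1-d_S-m_J$. Hence
\[
Th_{i:S}=\widehat\rho_{i:S}+\sum_{|J|=i-1}\big(w(J)-w(J)_+\big)N_1(J)U(J^c).
\]
If $U(J^c)\neq0$, then all $g-i$ entries in $J^c$ are at least $2$. The nonnegative entries of $\widehat\kappa$ add up to $2g-1$, so $d_S+m_J\leq2i-1$, that is, $w(J)\geq0$. The last sum therefore vanishes. This proves~\eqref{eq:goal}, and Lemma~\ref{lem:unique} gives $f=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slope}]
The $\nu_j$ are nonnegative integers with sum $g$, so $1\leq s\leq g$. Let $P=P_R$. On $[0,1)$ we have
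\[
-\frac{P'}P\geq\sum\frac1{m_j}\geq\frac{(g-2)^2}{2g-2}.
\]
Integration by parts gives $\int_0^1-tP'\leq\int_0^1P$, and hence $\int_0^1tP=O(1/g)\int_0^1P$.

For $\nu_j\neq0$, replacing the factor $m_j(m_j-t)$ of $P$ by $m_j^2$ multiplies $P$ by a function between $1$ and $1+t$. So, up to factors $1+O(1/g)$, the ratios $A_1/A_0$, $A_2/A_0$ and $A_{11}/A_0$ equal $1$, $s$ and $1-s/g$. It follows that
\[
\frac{2a}{A_0}=1+3s+O(s/g),\qquad \frac{12b_0}{A_0}=1+2s+O(s/g),
\]
and we take the quotient.
\end{proof}

\section{Spin components}\label{sec:spin}

We begin with the known holomorphic cases. Apart from marked points of order zero, the even holomorphic signatures with $r=g-2$ are $(2;2^{g-2})$ and $(\,;4,2^{g-3})$. For $g\geq3$ their even components lie over the divisor of curves with a vanishing theta-null. Teixidor i Bigas~\cite{T2} computed its class
\[
\overline\Theta=2^{g-3}\Big((2^g+1)\lambda-2^{g-3}\delta_0-\sump(2^i-1)(2^{g-i}-1)\delta_{i:S}\Big).
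\]
A general curve in this divisor has a unique semicanonical pencil, which is base point free~\cite{T1}. By Section~\ref{sec:strata}, every member of the pencil has at least $g-2$ distinct points. Thus $4g-4$ members have a double point, and
\[
\DD^{\mathrm{even}}(2;2^{g-2})=(g-2)!\,\overline\Theta,\qquad
\DD^{\mathrm{even}}(\,;4,2^{g-3})=(4g-4)(g-3)!\,\overline\Theta.
\]
For $g=2$ the even part is empty. Theorem~\ref{thm:hol} now gives $\DD^{\mathrm{sp}}=2\DD^{\mathrm{even}}-\DD$ in all holomorphic cases.

The first step of the next proof is the compact type case of the spin double ramification formula of~\cite{HPS}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:spin} and its analogue for odd $k$]
Pass to a finite \'etale cover of $\Mct_{g,n+r}$ on which the theta characteristics $\eta$ are labelled. Let $\sigma_\eta$ be the section of $\JJ$ obtained by subtracting $\eta$ from~\eqref{eq:half}. The $\sigma_\eta$ are the $4^g$ halves of $\sigma$. Multiplication by $2$ is \'etale, so the cycle $\sigma^*[0]$ is the sum of the disjoint cycles $\sigma_\eta^*[0]$. By~\eqref{eq:hain}, each has class $4^{-g}\DR(\kappa)$.

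Give every component in Theorem~\ref{thm:HS} that meets the compact type locus the sign of its parity. The resulting cycle has class $2^{-g}\DR(\kappa)$ on that locus. By Section~\ref{sec:strata}, the sign of a component is the product of the signs at its vertices.

Push this cycle forward as in Section~\ref{sec:remove}. The trivial graph gives $\DD^{\mathrm{sp}}(\kappa)$, and a collision gives its weight times $\DD^{\mathrm{sp}}(\kappa^{st})$. For a graph contributing to $\rho_{i:S}$, the outlying curve is general and its theta characteristic is effective, hence odd. The signed degree of the central stratum is $2^{i-g}N_0(J^c)$ by Lemma~\ref{lem:deg}(2). These graphs therefore contribute $-2^{i-g}\rho_{i:S}\delta_{i:S}$. This proves the formula up to a multiple of $\delta_0$.

We finish by showing that both sides have degree zero on $E$. We have $\rho_{1:\emptyset}=A_0$. Also $\rho_{g-1:\{1,\dots,n\}}=0$. Indeed, a term $J=R\setminus j$ requires $m_j$ to be the only polar entry, so $m_j<0$ and the weight is $(m_j/k-1)_+=0$.

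By Theorem~\ref{thm:mer} and Proposition~\ref{prop:DR}, the sum of $\DD(\kappa)$ and the collision terms has degree $-A_0+A_0=0$ on $E$. This sum is effective and has no boundary component. By Section~\ref{sec:pic}, each of its components has degree zero on $E$. Hence so do $\DD^{\mathrm{sp}}(\kappa)$ and every $\DD^{\mathrm{sp}}(\kappa^{st})$. The class in brackets in the theorem has degree $-A_0+3A_0-2A_0=0$, as required.
\end{proof}

\section{Reproducing known divisor classes in $\Mgnb$}\label{sec:known}

\subsection{Logan, M\"uller, Grushevsky and Zakharov}
If every $m_j=1$, then $A_0=r!$ and the other $A$'s vanish. After division by $r!$, Theorem~\ref{thm:hol} gives~\eqref{eq:logan} in every genus, and Theorem~\ref{thm:mer} gives the classes of~\cite{Muller,GZ} for the nonempty strata.

\subsection{Coupled partition divisors}
For $\um=(2^{g-1})$ all $\nu_j$ equal $1$, and
\[
\frac Q{(g-1)!}=2^{2g-3}\Big(4\lambda+\sum d_a^2\psi_a-\frac12\delta_0-\sump d_S^2\,\delta_{i:S}\Big).
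\]
We have $\rho_{i:S}/(g-1)!=2^{2g-i-1}(2^i-1)$ if $d_a=0$ for all $a\in S$, and $\rho_{i:S}=0$ otherwise. This gives the general classes in~\cite[Theorem~1.1]{Mul}, and the exceptional formulas for a single double pole come from collisions.

\begin{rem}
In the arXiv version of that theorem, the sums over $d_S=0$ should be restricted to sets $S$ containing no pole. If $d_S=0$ and both $S$ and $S^c$ contain poles, then the coefficient of $\delta_{i:S}$ is zero.
\end{rem}

\subsection{Pinch partition divisors}
Let $\kappa$ be meromorphic with $\um=(e,1^{g-2})$ and $e\geq2$. After division by $(g-2)!$ we have
\[
A_0=e^2(g-1),\qquad A_1=e^2(e-1),\qquad A_2=e^2(e-1)^2,\qquad A_{11}=0,
\]
and, for $S$ without poles,
\[
\rho_{i:S}=e^2(g-i)(i-d_S)_++e(ie-1)(i-d_S-e+1)_+.
\]
The case $e=2$ with one pole is the meromorphic part of~\cite[Theorem~1.2]{Mul}, and the case $n=1$ is the meromorphic part of~\cite[Theorem~1.3]{Mul}. The holomorphic parts of both theorems are cases of Theorem~\ref{thm:hol} with $\um=(e,1^{g-3})$.

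\subsection{Checks in low genus}
For $g=3$, Theorem~\ref{thm:hol} gives
\[
\DD(\,;4)=380\lambda-40\delta_0-100\delta_1.
\]
This is $8\overline\Theta$ plus Cukierman's hyperflex class $308\lambda-32\delta_0-76\delta_1$~\cite{Cuk}.

For $g=4$ and $\um=(4,2)$ we find $(A_0,A_1,A_2,A_{11})=(256,400,976,384)$ and
\[
\DD(\,;4,2)=1848\lambda-200\delta_0-552\delta_1-696\delta_2.
\]
Subtracting $12\overline\Theta$ leaves the pushforward to $\Mb_4$ of the odd spin divisor of Farkas and Verra~\cite{FVodd}.

For $g=2$, Theorems~\ref{thm:mer} and~\ref{thm:spin} give $\DD^{\mathrm{odd}}(4;-2)=5(3\psi-\lambda-\delta_1)$. This is five times the Weierstrass divisor, as the unmarked pole can be any of the other five Weierstrass points. Finally, for $g=k=2$, Theorem~\ref{thm:k} gives zero for both $(3;1)$ and $(1;3)$, in agreement with the emptiness of this stratum of quadratic differentials.

\end{document}
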